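\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\providecommand{\RR}{\mathbb{R}}
\providecommand{\CC}{\mathbb{C}}
\providecommand{\ZZ}{\mathbb{Z}}
\providecommand{\g}{\mathfrak{g}}
\providecommand{\h}{\mathfrak{h}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{The real Nullstellensatz for enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine all finite dimensional real Lie algebras $\g$ that satisfy the
real Nullstellensatz, which asserts that every real ideal of the enveloping
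$\ast$-algebra of $\g$ is an intersection of annihilators of irreducible
unitary representations. Schmitt and Sch\"otz recently proved it for nilpotent
$\g$. We show that it holds if and only if the Levi factor of $\g$ is a sum of
copies of $\mf{sl}_2(\RR)$ and at most one copy of $\mf{su}(2)$, and the latter
has no nontrivial irreducible submodule of odd dimension in the radical.
In particular it holds for every solvable Lie algebra. The main tool is the
extension of positivity to rings of fractions, which takes us from a real prime
ideal to a real ideal for a generic stabilizer. For each of the remaining
Lie algebras we construct a real ideal that violates an integrality condition.
\end{abstract}

\section{Introduction}

This paper answers the question of how far the real Nullstellensatz extends
from polynomial rings to enveloping algebras. Let $\g$ be a finite dimensional
real Lie algebra and $U(\g)$ its complex enveloping algebra, with the involution
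$X^\ast=-X$ for $X\in\g$. An ideal $I$ is \textit{real} if
$\sum_j a_j^\ast a_j\in I$ forces every $a_j$ to lie in $I$. The part of the real
points is played by the irreducible unitary representations of the simply
connected Lie group of $\g$. Their annihilators are real ideals, and the
\textit{real Nullstellensatz} for $\g$ says that every real ideal is an
intersection of such annihilators.

For abelian $\g$ this is the theorem of Dubois and Risler, see \cite{bcr}.
Schmitt and Sch\"otz proved it for $2$-step nilpotent Lie algebras in \cite{ss1}
and for all nilpotent Lie algebras in \cite{ss2}. In \cite[Section 2]{ss2} they
formulate the property for arbitrary $\g$ and point out how little is known
about the class of Lie algebras that have it. As far as we know, theirs is the
strongest result to date. We describe the whole class.

Our argument has three parts. The first (Sections \ref{defsec} and \ref{fracsec})
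is based on Cimpri\v c's treatment of maximal quadratic modules \cite{cim},
where a positivity problem in a Noetherian $\ast$-ring is moved to a prime
quotient and from there to a ring of fractions.

The second part (Sections \ref{indsec} and \ref{nullsec}) proves the
Nullstellensatz. After we invert the nonzero polynomials in an abelian ideal of
$\g$, the ring of fractions contains an image of the enveloping algebra of a
generic stabilizer, and this image inherits the positivity. The stabilizer is a
smaller Lie algebra over a larger field. So we argue by induction over all
function fields at once, and choose a real point only at the last step.
The division into an abelian, a Heisenberg and a reductive case is the classical
one of Mackey, Kirillov, Dixmier and Duflo, see \cite{dix}, \cite{duf}, \cite{mac}.

The third part (Sections \ref{sssec} and \ref{rotsec}) shows that the
Nullstellensatz fails in all other cases. Compact subgroups impose integrality
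conditions on unitary representations, and we build real ideals that break them.
For semisimple $\g$ we use Vogan's method of lowest $K$-types \cite{vog}.
The remaining obstruction is a form of the quantization of helicity.
Together the three parts give:

\begin{mainthm}
Let $\g$ be a finite dimensional real Lie algebra with radical $\mf r$ and Levi
subalgebra $\mf s$. The following are equivalent:
\begin{enumerate}
\item Every real ideal of $U(\g)$ is an intersection of annihilators of
irreducible unitary representations of the simply connected Lie group of $\g$.
\item $\mf s=\mf s'\oplus\mf k$, where $\mf s'$ is a sum of copies of
$\mf{sl}_2(\RR)$ (possibly none), $\mf k$ is $0$ or $\mf{su}(2)$, and $\mf r$
has no irreducible $\mf k$-submodule of dimension $3,5,7,\ldots$
\end{enumerate}
\end{mainthm}

We refer to (2) as \textit{condition} (C). It holds for all solvable Lie
algebras, for $\mf{sl}_2(\RR)\ltimes\mf r$ with any solvable $\mf r$, and for
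$\mf{su}(2)\ltimes\CC^2$. It fails for $\mf{su}(2)\ltimes\RR^3$, for the Lorentz
algebra, and for every simple Lie algebra of dimension greater than three.

\section{Definitions and elementary examples}
\label{defsec}

Rings are unital, ideals are two-sided and Lie algebras are finite dimensional.
For a $\ast$-ring $R$ we write $\sym(R)$ for its symmetric elements and $\Sigma(R)$
for the finite sums $\sum_j a_j^\ast a_j$. We call $R$ \textit{real} if its zero
ideal is real. Real ideals are $\ast$-invariant and closed under intersections.
The kernel of a $\ast$-representation on a pre-Hilbert space is real.
In a real ring, no nonzero element with $a^\ast=\pm a$ is nilpotent.

We will use two standard tests. Suppose that $R$ has a $\ast$-invariant
$\ZZ$-filtration in which every nonzero element has a degree. If the associated
graded ring is real, then so is $R$, by comparison of leading terms. In particular,
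polynomial rings over real rings are real. Secondly, the coordinate ring of an
irreducible complex variety with a real structure is real if the variety has a
smooth real point, since the real points are then Zariski dense.

If $\g$ is a Lie algebra over a field $F\supseteq\RR$, then $U(\g)$ denotes its
enveloping algebra over $F$, tensored over $\RR$ with $\CC$. The involution fixes $F$,
conjugates $\CC$ and is $-1$ on $\g$. This ring is Noetherian.

For a unitary representation $\pi$ of a Lie group with Lie algebra $\g$, let $d\pi$
be the action of $U(\g)$ on the smooth vectors and $\Ann\pi$ its kernel.
For simply connected groups the $d\pi$ are the integrable representations of
\cite{schbook} and \cite{ss2}. We call an ideal \textit{unitary} if it is an
intersection of annihilators of irreducible unitary representations of the simply
connected group. The empty intersection is $U(\g)$.

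\begin{prop}
\label{ann}
Let $\pi$ be a unitary representation of a connected Lie group $G$. If $d\pi(u)$
vanishes on a dense space of smooth vectors, then $u\in\Ann\pi$. Moreover,
$\Ann\pi$ is an intersection of annihilators of irreducible unitary
representations of $G$.
\end{prop}

\begin{proof}
Taking adjoints once gives $d\pi(u^\ast)=0$, and taking them again gives $d\pi(u)=0$.
For $\varphi\in C_c^\infty(G)$ we have $d\pi(u)\pi(\varphi)=\pi(u\varphi)$, where
$u$ acts on $\varphi$ as a differential operator. So $u\in\Ann\pi$ if and only if
all $u\varphi$ lie in the kernel of $\pi$ in $C^\ast(G)$. That kernel is an
intersection of kernels of irreducible representations.
\end{proof}

The real Nullstellensatz passes from $\g$ to its quotients $\g/\mf c$. Indeed, the
preimage of a real ideal is real, and a representation annihilated by $\mf c$
factors through the simply connected group of $\g/\mf c$.

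\begin{ex}
For a standard basis $e,f,h$ of $\mf{sl}_2(\CC)$ put $\Omega=h^2+2ef+2fe$. On the
simple module of dimension $m+1$ it acts as $m(m+2)$.
Let $\g=\mf{su}(2)\oplus\mf{su}(2)$, with Casimir elements $\Omega_1,\Omega_2$, and let
$A=U(\g)/(\Omega_1-\Omega_2-\frac12)$. The graded ring of $A$ is the complexified
coordinate ring of the cone $|x|^2=|y|^2$ in $\RR^3\times\RR^3$, so $A$ is a real
domain. But $\Omega_1-\Omega_2$ is an integer in every irreducible unitary
representation. So the real Nullstellensatz fails for $\g$.
\end{ex}

\section{Real ideals and rings of fractions}
\label{fracsec}

A \textit{quadratic module} in $R$ is a set $M\subseteq\sym(R)$ that contains $1$
and is closed under addition and under the maps $m\mapsto rmr^\ast$. It is
\textit{proper} if $-1\notin M$. By \cite[Proposition 1]{cim}, the support $M\cap-M$
of a proper quadratic module lies in a proper ideal $J_M$. Suppose that $R$ is
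Noetherian and that $M$ is maximal among the proper quadratic modules. Then $J_M$ is a
prime $\ast$-ideal, and the image of $M$ extends to a proper quadratic module in the
simple artinian ring of fractions of $R/J_M$, see \cite[Theorems 1 and 3]{cim}.

The next proposition adapts this to real ideals. Part (1) is a variant of
\cite[Proposition 2]{cim}, and part (2) is also proved in \cite{ss2}.

\begin{prop}
\label{frac}
Let $R$ be a Noetherian complex $\ast$-algebra.
\begin{enumerate}
\item If $R$ is real, then so is its localization at any $\ast$-invariant Ore set
of regular elements.
\item If $I$ is a real ideal and $u\notin I$, then there is a real prime ideal
$P\supseteq I$ with $u\notin P$.
\item If $M$ is a maximal proper quadratic module, then $J_M$ is real.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $\sum q_j^\ast q_j=0$, write $q_j=a_jc^{-1}$ with a common denominator.
Then $\sum a_j^\ast a_j=0$, so all $a_j$ vanish.

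(2) We may assume that $I=0$. If $aRa=0$, then $(a^\ast a)^2=0$, so $a=0$. Thus $R$ is
semiprime, and by Goldie's theorem and (1) its ring of fractions $Q$ is semisimple
and real. For a central idempotent $e$ the element $x=e(1-e^\ast)$ satisfies
$x^\ast x=0$. Hence $e=ee^\ast$ is symmetric, and $Q$ is a product of real simple
artinian rings. Take for $P$ the kernel of the map from $R$ to a factor in which
$u\neq0$. This is a minimal prime of $R$.

(3) Let $Q$ be the ring of fractions of $R/J_M$ and $M'$ a proper quadratic module
in $Q$. As $Q$ is simple, $M'\cap-M'=0$. So $\sum a_j^\ast a_j=0$ in $Q$ implies
$a^\ast a=0$ for each $a=a_j$. If $a\ne0$, then $b=axa^\ast\neq0$ for some symmetric $x$,
and $b^2=0$. Choose a symmetric $c$ with $bcb=b$ and put $r=cb-\frac12bc^2b$. Then
$r^\ast r=0$ and $br=b$. Therefore $(r\pm b)^\ast(r\pm b)=\pm2b$, and $b\in M'\cap-M'$,
a contradiction.
\end{proof}

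\section{Induced representations}
\label{indsec}

Let $H$ be a closed subgroup of a connected Lie group $G$, and $\sigma$ a unitary
representation of $H$. Let $\mathcal D$ be the space of smooth functions $\varphi$
from $G$ to the space of $\sigma$ that have compact support modulo $H$ and satisfy
\[
\varphi(hg)=|\textstyle\det_{\g/\h}\Ad h|^{-1/2}\sigma(h)\varphi(g).
\]
The representation $\pi=\Ind_H^G\sigma$ is given by right translations on the
completion of $\mathcal D$, and $\mathcal D$ consists of smooth vectors.

Put $\delta(\eta)=\tr_{\g/\h}\ad\eta$ for $\eta\in\h$, and let
$\tau\colon U(\h)\to U(\g)$ be the homomorphism with
$\tau(\eta)=\eta+\frac12\delta(\eta)$. If $X_1,\ldots,X_r$ is a basis of a complement
of $\h$, then every $v\in U(\g)$ has a unique expansion
\begin{equation}
\label{pbw}
v=\sum_\alpha\tau(v_\alpha)X^\alpha,\qquad v_\alpha\in U(\h),\quad
X^\alpha=X_1^{\alpha_1}\cdots X_r^{\alpha_r}.
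\end{equation}
This expansion makes sense over any field of characteristic zero.

\begin{prop}
\label{eval}
Let $v\in U(\g)$ and $g\in G$. Then $(d\pi(v)\varphi)(g)=0$ for all
$\varphi\in\mathcal D$ if and only if $\Ad(g)v\in\tau(\Ann\sigma)U(\g)$.
\end{prop}

\begin{proof}
By translation we may assume that $g=1$. Differentiating the transformation rule gives
$(d\pi(\tau(\eta))\varphi)(1)=d\sigma(\eta)\varphi(1)$ for $\eta\in\h$. Hence
\[
(d\pi(v)\varphi)(1)=\sum_\alpha d\sigma(v_\alpha)\,(d\pi(X^\alpha)\varphi)(1).
\]
Any finite number of the derivatives $(d\pi(X^\alpha)\varphi)(1)$ can be prescribed
arbitrarily among the smooth vectors of $\sigma$. So the sum vanishes for all
$\varphi$ exactly when every $v_\alpha$ lies in $\Ann\sigma$.
\end{proof}

Condition (C) enters the proof of the Nullstellensatz only through the following
facts. A \textit{subquotient} of a Lie algebra is a quotient of a subalgebra.

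\begin{prop}
\label{cond}
Let $\g$ be a real Lie algebra that satisfies {\rm(C)}.
\begin{enumerate}
\item For any field $F\supseteq\RR$, a semisimple subquotient of $F\otimes\g$ is
isomorphic to a sum of some of the simple summands of $F\otimes\mf s$.
\item Every subquotient of $\g$ satisfies {\rm(C)}.
\item Let $G$ be the simply connected group of $\g$, let $\mf a$ be an abelian ideal
and $f\in\mf a^\ast$. Then the identity component $H$ of the stabilizer of $f$ in $G$
is simply connected.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Levi's theorem the subquotient embeds in $F\otimes\mf s$. Each of its simple
ideals projects injectively to one of the three dimensional summands, hence
isomorphically. Two commuting ideals cannot project onto the same summand.

(2) This is clear for quotients. Let $\h$ be a subalgebra. By Malcev's theorem we may
assume that its Levi subalgebra lies in $\mf s$, and (1) describes it. A summand
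isomorphic to $\mf{su}(2)$ projects trivially to $\mf s'$, so it equals $\mf k$.
The radical of $\h$ then embeds in the $\mf k$-module $\g/\mf k$, which has no
irreducible submodule of dimension $3,5,7,\ldots$

(3) In a connected Lie group every compact subgroup lies in a maximal one, and the
maximal ones are connected, conjugate, and homotopy equivalent to the group \cite{hoch}.
Let $K\subseteq G$ be the subgroup with Lie algebra $\mf k$. It is trivial or $SU(2)$.
Since $G$ is diffeomorphic to the product of $K$ and a Euclidean space, $K$ is maximal
compact. Let $K'$ be a maximal compact subgroup of $H$. After conjugation we have
$K'\subseteq K$. If $K'\neq1$, then a circle in $K$ fixes $f$. Real irreducible
$SU(2)$-modules of even dimension have no nonzero vector fixed by a circle. As
$\mf a\subseteq\mf r$, condition (C) shows that $K$ fixes $f$. So $K'=1$ or $K'=K$,
and in both cases $H$ is simply connected.
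\end{proof}

\section{The Nullstellensatz}
\label{nullsec}

Fix a real Lie algebra $\g_0$ that satisfies (C). In Theorem \ref{generic}, $F$ is a
finitely generated field extension of $\RR$, and $\g$ is a subquotient of
$F\otimes\g_0$ with a chosen basis.

Given finitely many elements of $U(\g)$, a \textit{model} is a finitely generated
$\RR$-subalgebra $B\subseteq F$ that contains the structure constants of $\g$ and the
real and imaginary parts of the coefficients of these elements. A \textit{point} of $B$
is an $\RR$-algebra homomorphism $y\colon B\to\RR$. It gives a real Lie algebra $\g_y$
and specializations $v_y\in U(\g_y)$ of the given elements $v$.

Points of a larger model restrict to points of a smaller one, also when the larger
model lies in an extension of $F$. So we are free to enlarge $B$. By doing so we can
make any finite number of identities, and the ranks of finitely many matrices, persist
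at all points. We do this without further mention. In particular, we may assume that every
$\g_y$ is a subquotient of $\g_0$ and therefore satisfies (C).

\begin{thm}
\label{generic}
Let $P$ be a real ideal of $U(\g)$, let $S\subseteq P$ be finite and let
$u\in U(\g)\setminus P$. Then every model has a point $y$ such that
\[
S_y\subseteq\Ann\pi\qquad\text{and}\qquad u_y\notin\Ann\pi
\]
for some unitary representation $\pi$ of the simply connected group of $\g_y$.
\end{thm}

\begin{proof}
We use induction on $\dim_F\g$, for all $F$ simultaneously. By Proposition \ref{frac}
we may assume that $P$ is prime. Put $A=U(\g)/P$. Since $F$ embeds in $A$, it is
formally real.

Let $\mf z$ be the center of $\g$. Consider the $F$-subalgebra of $A$ generated by
$i\mf z$ and, if $\g$ is reductive, by the Casimir elements of its simple summands.
Its nonzero elements are central, symmetric and regular. Inverting them gives a real
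prime ring that contains $A$ and is a quotient of $U(F'\otimes_F\g)$, where $F'$ is the
field of fractions of the subalgebra. We replace $F$ by $F'$. Thus we may assume that
$i\mf z$ and these Casimir elements are mapped into $F\subseteq A$.

If $\g\cap P\ne0$, we apply the induction hypothesis to $\g/(\g\cap P)$ and pull back
the representation. So let $\g\cap P=0$. Then $\dim\mf z\le1$.

\medskip
\textit{Case 1: $\g$ has an abelian ideal $\mf a$ that is not central.}
Let $C\subseteq\sym(A)$ be the commutative $F$-algebra generated by $i\mf a$. For
$c\in C$ the derivation $\ad c$ kills $C$ and maps $\g$ into $C$, so it is locally
nilpotent on $A$. Hence, for $a\in A$ and $m\ge1$, we have $c^na\in Ac^m$ when $n$ is large.
It follows that
\[
J=\{a\in A : c^na=0\text{ for some }n\}
\]
is an ideal. It is finitely generated as a right ideal, so $c^nJ=0$ for some $n$.
If $c\neq0$, then $c^n\neq0$, and $J=0$ because $A$ is prime. Using the involution for the
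other side, we see that $C\setminus\{0\}$ is an Ore set of regular elements. The
localization $\tilde A$ is real by Proposition \ref{frac}. It contains the field of
fractions $L$ of $C$.

The Lie algebra $\g$ acts on $L$ by the derivations $X(\phi)=[X,\phi]$. Put
$\g_L=L\otimes_F\g$ and let $\h$ be the kernel of the $L$-linear map
$\g_L\to\operatorname{Der}L$. Define an $L$-linear form $f$ on $L\otimes\mf a$ by
$f(Y)=-iY\in L$ for $Y\in\mf a$. Since $X(f(Y))=f([X,Y])$, the subspace $\h$ is the
stabilizer of $f$ in $\g_L$. It is a proper subalgebra, because $[\g,\mf a]\neq0$
and $\g\cap P=0$.

Let $\mu\colon U(\g_L)=L\otimes_FU(\g)\to\tilde A$ be the linear map
$\phi\otimes v\mapsto\phi v$. For $\eta\in\h$ the element $\mu(\eta)$ commutes with $L$.
Consequently
\begin{equation}
\label{mult}
\mu(wv)=\mu(w)\mu(v)\qquad\text{for }w\in U(\h),\ v\in U(\g_L).
\end{equation}
So $\iota=\mu\circ\tau\colon U(\h)\to\tilde A$ is a homomorphism, with $\tau$ as in
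\eqref{pbw}. We claim that it preserves the involution.

Write $\eta=\sum_j\phi_j\otimes Z_j\in\h$ in a basis $(Z_j)$ of $\g$. Then
\[
\mu(\eta)^\ast=-\mu(\eta)-\sum_jZ_j(\phi_j).
\]
The last sum is the trace of the $L$-linear map $D$ on $\g_L$ given by
$DZ_k=\sum_jZ_k(\phi_j)\otimes Z_j$. This map kills $\h$. Taking the commutator of
$Z_k$ with the zero derivation $\sum_j\phi_jZ_j$ shows that $DZ_k-[\eta,Z_k]\in\h$.
Hence $\tr D=\delta(\eta)$, and $\iota(\eta)=\mu(\eta)+\frac12\delta(\eta)$ is skew.
This proves the claim. As $\tilde A$ is real, $Q=\ker\iota$ is a real ideal of $U(\h)$.

Choose $X_1,\ldots,X_r\in\g$ that form a basis of $\g_L/\h$, and expand $v\in U(\g)$
in $U(\g_L)$ as in \eqref{pbw}. By \eqref{mult}, the image of $v$ in $\tilde A$ is
$\sum_\alpha\iota(v_\alpha)X^\alpha$. The $X^\alpha$ are left linearly independent over
the centralizer of $L$. Indeed, take a relation $\sum b_\alpha X^\alpha=0$ of degree $n$,
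and form its $n$-fold commutator with $\phi\in L$. This gives
\[
\sum_{|\alpha|=n}b_\alpha X_1(\phi)^{\alpha_1}\cdots X_r(\phi)^{\alpha_r}=0 .
\]
The vectors $(X_j(\phi))_j$ form an $F$-subspace that spans $L^r$ over $L$, so the top
coefficients $b_\alpha$ vanish. We conclude that
\[
v\in P\iff v_\alpha\in Q\text{ for all }\alpha .
\]

Since $\ad\g$ is locally finite, we may enlarge $S$ so that its span is
$\ad\g$-invariant. Choose $\beta$ with $u_\beta\notin Q$. Apply the induction hypothesis
to $\h$ over $L$, to the ideal $Q$, the finite set $\{v_\alpha: v\in S\}$ and the element
$u_\beta$. We obtain a point $y$ of a large model in $L$, and a unitary representation
$\sigma$ of the simply connected group of $\h_y$. Here $\h_y$ is the stabilizer of
$f_y\in\mf a_y^\ast$ in $\g_y$. By Proposition \ref{cond}(3), $\sigma$ is a representation
of a closed subgroup of the simply connected group $G$ of $\g_y$. Let $\pi$ be the induced
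representation. The span of $S_y$ is $\Ad G$-invariant and lies in
$\tau(\Ann\sigma)U(\g_y)$, whereas $u_y$ does not lie in this right ideal.
Propositions \ref{eval} and \ref{ann} finish Case 1.

\medskip
From now on every abelian ideal lies in $\mf z$. Let $\mf n$ be the largest nilpotent
ideal of $\g$. Its class is at most two, for otherwise the second to last nonzero term
of its lower central series would be abelian and not central. Its center is $\mf z$.
So either $\mf n$ is a nonabelian Heisenberg algebra, or $\mf n=\mf z$. In the second
case the radical is nilpotent, because its bracket with $\g$ lies in $\mf n$. Then the
radical equals $\mf z$, and $\g$ is reductive.

\medskip
\textit{Case 2: $\mf n$ is a nonabelian Heisenberg algebra.}
Choose $z\in\mf z$ with $z-i\in P$, and write $\mf n=Fz\oplus V$. The bracket defines
a symplectic form on $V$. Put $\h=\{X\in\g:[X,V]\subseteq V\}$. Since the form is
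nondegenerate, $\g=\h\oplus V$. The ring $W=U(\mf n)/(z-i)$ is a Weyl algebra. For
$X\in\h$ let $q(X)\in W$ be the symmetrized quadratic element with $[q(X),v]=[X,v]$
for $v\in V$. It is skew, and $q$ is a Lie homomorphism. The assignments
$v\mapsto v\otimes1$ and $X\mapsto q(X)\otimes1+1\otimes X$ define a $\ast$-isomorphism
\[
U(\g)/(z-i)\cong W\otimes_{F[i]}U(\h)/(z-i).
\]
As $W$ is central simple, $P$ corresponds to $W\otimes Q$ for an ideal $Q$. This ideal
is real, because the quotient by it is a $\ast$-subring of $A$.

Expand $u$ and the elements of $S$ in a monomial basis of $W$. Apply the induction
hypothesis to the preimage of $Q$ in $U(\h)$, to the set consisting of $z-i$ and the
coefficients of $S$, and to a coefficient of $u$ outside $Q$. We obtain $y$ and $\sigma$.
The Schr\"odinger representation, extended by the metaplectic representation
\cite[Chapter 4]{fol}, is a unitary representation of the simply connected group of
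$\h_y\ltimes\mf n_y$. On the Schwartz space $W_y$ acts faithfully, and $X\in\h_y$ acts as
$q(X)$. Let $\pi$ be its tensor product with $\sigma$. The kernel of
$\h_y\ltimes\mf n_y\to\g_y$ is spanned by $(z,-z)$, which acts as zero. So $\pi$ descends
to the simply connected group of $\g_y$, and it has the required properties.

\medskip
\textit{Case 3: $\g$ is reductive.}
Write $\g=\mf z\oplus\mf s_1\oplus\dots\oplus\mf s_k$. By Proposition \ref{cond}(1), each
$\mf s_j$ is $F\otimes\mf{sl}_2(\RR)$ or $F\otimes\mf{su}(2)$, and the second kind occurs
at most once. We call them split and compact. Take standard bases $e_j,f_j,h_j$ of the
complexifications, with $e_j^\ast=-e_j$ in the split case and $e_j^\ast=f_j$ in the
compact case. Let $c_j\in F$ be the image of the Casimir element $\Omega_j$ in $A$.

Let $\bar U$ be the quotient of $U(\g)$ in which $\mf z$ and the $\Omega_j$ are replaced
by their scalar values. By separation of variables \cite{kos}, $\bar U$ is the direct sum
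of pairwise nonisomorphic, absolutely simple $\ad\g$-modules $V_{\mathbf n}$, generated
by the elements $e^{\mathbf n}=e_1^{n_1}\cdots e_k^{n_k}$. They have bases that do not
depend on the scalars, so the same decomposition holds at every point. An ideal of
$\bar U$ is the sum of those $V_{\mathbf n}$ for which it contains $e^{\mathbf n}$.
The ideal generated by $e^{\mathbf n}$ is the product of the ideals generated by the
$e_j^{n_j}$. Hence $e^{\mathbf n}\in P$ if and only if $e_j^{n_j}\in P$ for some $j$.

Fix $\mathbf n$ such that $e^{\mathbf n}\notin P$ and $u$ has a nonzero coefficient $b$
in $V_{\mathbf n}$. Take a model $B$ in which $b^\ast b$ is invertible. It is enough to
find a point $y$ and, for each $j$, a unitary representation $\pi_j$ with Casimir value
$y(c_j)$ such that $\Ann\pi_j$ omits $e_j^{n_j}$ and contains all powers of $e_j$ that lie
in $P$. The tensor product of the $\pi_j$ and the given character of $\mf z_y$ then does
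what we want.

The split summands put no restriction on $y$. No power of the skew element $e_j$ lies in
$P$. The universal cover of $SL_2(\RR)$ has a nontrivial irreducible unitary
representation for each real Casimir value \cite{puk}: the principal series covers
$(-\infty,-1]$, and the representations of lowest weight $\kappa>0$ have the value
$\kappa(\kappa-2)$. In these representations $e_j$ is skew and nonzero, hence not
nilpotent. Since $F$ is formally real, $B$ has a point by the Artin--Lang theorem
\cite{bcr}. This settles the case without a compact summand.

Now consider a compact summand, and drop its index. The average of $f^ne^n$ over $SU(2)$
is a polynomial in $\Omega$ of degree at most $n$. On the simple module of dimension
$m+1$ it is zero for $m<n$ and positive for $m\ge n$. So its image in $A$ is a positive
real multiple of
\[
d_n=\prod_{m=0}^{n-1}\big(c-m(m+2)\big).
\]
The average is also a finite convex combination of conjugates of $(e^n)^\ast e^n$. Thus
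$d_n\in\Sigma(A)$, and $d_n=0$ if and only if $e^n\in P$.

If $e^{m+1}\in P$ and $e^m\notin P$ for some $m$, then $c=m(m+2)$. We take any point $y$
and the representation of dimension $m+1$. Otherwise all $d_n$ are nonzero. The set
$F\cap\Sigma(A)$ is closed under multiplication because $F$ is central, so it is a proper
preordering of $F$. It contains $c-n(n+2)=d_{n+1}/d_n$ for all $n$. Extend it to an
ordering. By the Artin--Lang theorem, the set of values $y(c)$ at the points of $B$ is
not bounded above. This set is semialgebraic, so it contains a half-line. We choose $y$
with $y(c)=m(m+2)$ for a large integer $m$, and again take the representation of
dimension $m+1$.
\end{proof}

\begin{thm}
\label{null}
Let $\g$ be a real Lie algebra that satisfies {\rm(C)}. Then every real ideal of $U(\g)$
is unitary. A $\ast$-ideal $I$ annihilates no nonzero unitary representation if and only
if $-1\in\Sigma(U(\g))+I$.
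\end{thm}

\begin{proof}
For the first claim, use Theorem \ref{generic} with $F=\RR$ and a finite generating set
$S$ of the ideal, and then Proposition \ref{ann}.

If $-1\in\Sigma(U(\g))+I$, there is clearly no such representation. Otherwise
$\Sigma(U(\g))+(I\cap\sym(U(\g)))$ lies in a maximal proper quadratic module $M$. Then
$I\subseteq J_M$, and $J_M$ is a proper real ideal by Proposition \ref{frac}(3).
Now apply the first claim.
\end{proof}

\section{Semisimple Lie algebras}
\label{sssec}

In this section $\g$ is real semisimple, with Cartan involution $\theta$ and Cartan
decomposition $\g=\mf k\oplus\mf p$. Let $\ell$ be the rank of $[\mf k,\mf k]$.
Let $\mf t$ be a maximal abelian subalgebra of $\mf k$. Its centralizer $\h$ is a Cartan
subalgebra of $\g$, and no root vanishes on $\mf t$. Let $E$ be the real span of the
roots, with the inner product given by the Killing form, and let $W$ be the Weyl group.
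The fixed space $E_0=i\mf t^\ast$ of $\theta$ in $E$ contains regular elements.

Write $\chi_\lambda$ for the character of the center $Z$ of $U(\g)$ with Harish-Chandra
parameter $\lambda$. For $\lambda\in\CC E_0$ we have
$\chi_\lambda(z^\ast)=\overline{\chi_{\bar\lambda}(z)}$, where the conjugation of
$\CC E_0$ fixes $E_0$.

The cohomological argument in the next proof is due to Vogan \cite{vog}. We give it in
full because the simply connected group may have infinite center.

\begin{prop}
\label{lattice}
There exist a constant $C$ and a countable union $\mathcal X$ of affine subspaces of
codimension $\ell$ in $E_0$ with the following property. If $\lambda\in E_0$ satisfies
\begin{equation}
\label{far}
|\langle\lambda,\alpha\rangle|>C(1+\|\lambda\|)^{1/2}\quad\text{for all roots }\alpha
\end{equation}
and $\chi_\lambda$ is the infinitesimal character of an irreducible unitary
representation, then $\lambda\in\mathcal X$.
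\end{prop}

\begin{proof}
All constants below depend only on $\g$. The center of the group acts by scalars, and
the subgroup of $\mf k$ is compact modulo this center. So the $\mf k$-finite smooth vectors
form a nonzero $\g$-module $V$. It is a direct sum of finite dimensional simple
$\mf k$-modules, whose highest weights form a discrete subset of $E_0$. Let $\rho_c$ be
the half sum of the positive roots of $\mf k$. Among these highest weights choose $\mu$
so that $\nu=\mu+\rho_c$ has minimal norm.

Choose a $\theta$-stable positive system for $\g$ that makes $\nu$ dominant. It is
compatible with the positive system of $\mf k$. Let $\mf q=\mf l\oplus\mf u$ be the
$\theta$-stable standard parabolic subalgebra of $\g_\CC$ whose Levi factor has the simple
roots $\alpha$ with $\langle\nu,\alpha\rangle\le C_1$. We take $C_1$ so large that
\begin{equation}
\label{shorter}
\|\nu-\beta\|<\|\nu\|
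\end{equation}
whenever $\beta$ is a weight of $\mf t$ in $\Lambda^j(\mf u\cap\mf p_\CC)$ with $j\geq1$.
This is possible since $\langle\nu,\beta\rangle>C_1$ and $\|\beta\|$ is bounded.

Write $\mf u_{\mf k}$, $\mf u_{\mf p}$, $\mf l_{\mf k}$ for the intersections with
$\mf k_\CC$ and $\mf p_\CC$, and put $R=\dim\mf u_{\mf p}$. Let $F_\mu$ be the simple
$\mf l_{\mf k}$-module of highest weight $\mu$, and put
$F'=F_\mu\otimes\Lambda^R\mf u_{\mf p}^\ast$. The Hochschild--Serre spectral sequence
for $\mf u_{\mf k}\subseteq\mf u$ converges to $H^\ast(\mf u,V)$ and is
$\mf l_{\mf k}$-equivariant. Its initial terms are subquotients of
\[
H^p(\mf u_{\mf k},V)\otimes\Lambda^q\mf u_{\mf p}^\ast ,
\]
with equality for $q=R$. The module $F'$ occurs for $(p,q)=(0,R)$.

Suppose that $F'$ occurs for some $(p,q)$. Then $H^p(\mf u_{\mf k},V)$ has a highest
weight $\mu-\beta$, where $\beta$ is a weight of $\Lambda^{R-q}\mf u_{\mf p}$. By Kostant's
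theorem \cite{kv}, $\nu-\beta=w(\mu'+\rho_c)$, where $\mu'$ is the highest weight of a
$\mf k$-type of $V$ and $w$ is an element of length $p$ in the Weyl group of $\mf k$.
By \eqref{shorter} and minimality, $q=R$. Then $w=1$ and $p=0$. Thus $F'$ occurs in only
one bidegree, so it survives to $H^R(\mf u,V)$.

By the Casselman--Osborne theorem \cite{co}, the center of the enveloping algebra of
$\mf l$ acts on this cohomology with generalized characters whose parameters have the
form $w\lambda-\rho(\mf u)$, $w\in W$. Here $\rho(\cdot)$ denotes a half sum of weights.
Let $x\mapsto x'$ be the orthogonal projection of $E$ onto the subspace of $E_0$ that is
orthogonal to the roots of $\mf l$. We get, for some $w\in W$,
\begin{equation}
\label{central}
(w\lambda)'=\big(\mu+\rho(\mf u)-2\rho(\mf u_{\mf p})\big)'.
\end{equation}
By the choice of $\mf l$, the vector $\nu-\nu'$ is bounded. So
$\|(w\lambda)'\|=\|\nu\|+O(1)$, and in particular $\|\nu\|\le\|\lambda\|+O(1)$.

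The Casimir element of $\g$ is that of $\mf k$ plus a sum of squares of elements of
$\mf p$, and these elements act by skew operators. Hence
$\|\lambda\|^2\le\|\nu\|^2+O(1)$. It follows that
\[
\|w\lambda-(w\lambda)'\|^2=\|\lambda\|^2-\|(w\lambda)'\|^2=O(1+\|\lambda\|).
\]
If $C$ is large, then \eqref{far} shows that $(w\lambda)'$ lies in the same open chamber
as $w\lambda$. So $\mf l$ has no roots, and this chamber is $\theta$-stable. The vector
$\theta w\lambda=(\theta w\theta)\lambda$ lies in the same chamber, whence
$\theta w\theta=w$ and $wE_0=E_0$. Now \eqref{central} says that $w\lambda$ differs from
$\mu$ by one of finitely many vectors. The weight $\mu$ is integral on
$\mf t\cap[\mf k,\mf k]$, which has dimension $\ell$. This gives the set $\mathcal X$.
\end{proof}

\begin{thm}
\label{semisimple}
If $\g$ is $\mf{su}(2)\oplus\mf{su}(2)$, or is simple and different from $\mf{sl}_2(\RR)$
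and $\mf{su}(2)$, then $U(\g)$ has a real ideal that is not unitary.
\end{thm}

\begin{proof}
We use the following results of Kostant \cite{kos}. The algebra $U(\g)$ is free over $Z$,
with a basis whose symbols form a basis of the symmetric algebra over its invariants.
The fibres of the map on $\g_\CC^\ast$ given by the basic invariants are reduced and
irreducible, and they are smooth at their regular elements. The real points for our
involution are the elements of $i\g^\ast$.

Suppose first that $\ell\ge2$. Choose linearly independent $\xi,\xi'\in E_0$ in the same
open chamber, and put
\[
\lambda(t)=t\xi+\lambda_0+t^{-1}\xi',\qquad t\in\CC^\times .
\]
If we multiply $\xi$ and $\xi'$ by a large number, then \eqref{far} holds for $\lambda(t)$
for all real $t\neq0$ and all $\lambda_0$ in the unit ball of $E_0$. Since $\ell\geq2$, the
set of $\lambda_0$ for which some $\lambda(t)$ with real $t$ lies in $\mathcal X$ has
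measure zero. Choose a regular $\lambda_0$ in the unit ball outside this set.

The characters $\chi_{\lambda(t)}$ define a $\ast$-homomorphism
$\chi\colon Z\to\CC[t,t^{-1}]$, where $t^\ast=t$. Filter
$A=U(\g)\otimes_Z\CC[t,t^{-1}]$ by giving $\g$ and $t$ degree one. By freeness, the graded
ring is the coordinate ring of the variety of pairs $(tx,t)$, where $t\neq0$ and $x$ lies
in the fibre through $\xi$. This variety is irreducible, and $(\xi,1)$ is a smooth real
point. So $A$ is real. The kernel $P$ of $U(\g)\to A$ is therefore real, and
$P\cap Z=\ker\chi$.

Let $\pi$ be an irreducible unitary representation annihilated by $P$. The hyperbola
$\mathcal H=\lambda(\CC^\times)$ is closed, so the infinitesimal character of $\pi$ is
$\chi_{\lambda(t)}$ for some $t$. By Proposition \ref{lattice}, $t$ is not real. Unitarity
gives $\lambda(\bar t)=w\lambda(t)$ for some $w\in W$, and $w\neq1$. Now
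$w\mathcal H\neq\mathcal H$, because the center $\lambda_0$ of $\mathcal H$ is regular. So
$\mathcal H\cap w\mathcal H$ is finite, and only finitely many infinitesimal characters can
occur. As $Z/\ker\chi$ is infinite dimensional, some element of $Z\setminus P$ is killed by
all of them. Thus $P$ is not unitary.

Now let $\ell\le1$, so that $\g$ is simple. If $\ell=0$, then $\mf k$ is abelian and
$\g=\mf{sl}_2(\RR)$. If $\ell=1$ and $\g$ is compact, then $\g=\mf{su}(2)$. So $\ell=1$ and
$\g$ is noncompact. Let $\mf m$ be the centralizer in $\mf k$ of a maximal abelian subspace
of $\mf p$. If $\mf m$ were nonabelian, it would contain the ideal
$[\mf k,\mf k]\cong\mf{su}(2)$ of $\mf k$. This ideal would then centralize $\mf p$, hence
$\g$, which is impossible. So $\mf m$ is abelian, and $\g_\CC$ has a Borel subalgebra defined
over $\RR$. Consequently $\g$ contains a regular nilpotent element.

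Choose $\lambda\in E_0\setminus\mathcal X$ that satisfies \eqref{far}. The graded ring of
$U(\g)/U(\g)\ker\chi_\lambda$ is the coordinate ring of the nilpotent cone, which we have
just seen to have a smooth real point. So $U(\g)\ker\chi_\lambda$ is a proper real ideal.
By Proposition \ref{lattice} it annihilates no irreducible unitary representation.
\end{proof}

\section{The compact summand}
\label{rotsec}

The model for this section is $\mf{su}(2)\ltimes\RR^3$. Twisted differential operators on
the sphere give real quotients with any real helicity, while the helicity of a unitary
representation is half an integer. In general the helicity has to be corrected by an
element that comes from the radical.

\begin{thm}
\label{helicity}
Suppose that a Levi subalgebra of $\g$ has a summand $\mf k\cong\mf{su}(2)$, and that the
radical $\mf r$ has an irreducible $\mf k$-submodule of dimension $3,5,7,\ldots$
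Then $U(\g)$ has a real ideal that is not unitary.
\end{thm}

\begin{proof}
\textit{Reduction.} Let $\mf a\subseteq\mf r$ be the sum of all submodules of this kind.
After passing to a quotient, we may assume that every nonzero ideal of $\g$ inside $\mf r$
contains $\mf a$. The nilpotent ideal $\mf n=[\g,\mf r]$ contains $\mf a$, and so does its
center. The subalgebra $\mf m=\mf k\ltimes\mf n$ is an ideal, and $\g$ is the sum of $\mf m$
and the centralizer of $\mf k$. Let $M=K\ltimes N$ be the simply connected group of $\mf m$.

Let $\Gamma_\CC$ be the identity component of the group of automorphisms of $\mf m_\CC$ that
preserve $\mf k_\CC$. Let $\Gamma$ be the identity component of its group of real points.
It is Zariski dense in $\Gamma_\CC$ and contains $\Ad K$.

It suffices to find a $\Gamma$-invariant real ideal $P'$ of $U(\mf m)$ that is not unitary.
Indeed, $P'$ is then $\ad\g$-invariant, so $P=P'U(\g)$ is an ideal with
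$P\cap U(\mf m)=P'$. Filtered by the degree in a complement of $\mf m$, the ring $U(\g)/P$
has a polynomial ring over $U(\mf m)/P'$ as its graded ring. So $P$ is real. If $P$ were
unitary, then $P'$ would be unitary by restriction and Proposition \ref{ann}.

\medskip
\textit{Stabilizers.} We extend linear forms on $\mf a$ to $\mf n$ by zero on the other
$\mf k$-isotypic components. This is $\Gamma_\CC$-equivariant. Choose
$0\ne f_0\in\mf a^\ast$ fixed by a circle in $K$, and put $\mathcal O=\Gamma_\CC f_0$.
For $f\in\mathcal O$ the stabilizer of $f$ in $\mf k_\CC$ is a line. Let $\h_f$ be the sum
of this line and $\mf n_\CC$, and write $U_f\subseteq U(\mf m)$ for its enveloping algebra.
For real $f$ the line corresponds to a circle $T_f\subseteq K$, and we put $H_f=T_fN$.
The set $\mathcal O(\RR)$ has finitely many connected components, and these are the
$\Gamma$-orbits in it.

Let $I_f\subseteq U(\mf n)$ be Dixmier's primitive ideal attached to $if$. The map
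$f\mapsto I_f$ commutes with automorphisms of $\mf n_\CC$. The quotient $U(\mf n)/I_f$ is a
Weyl algebra $W_f$ (possibly $\CC$), and all its derivations are inner. For real $f$,
Kirillov's representation $\pi_f$ is the only irreducible unitary representation of $N$
annihilated by $I_f$. For these facts see \cite[Chapters 4 and 6]{dix} and \cite{cg}.

Let $f$ be real and let $t$ generate the Lie algebra of $T_f$. There is $n\in U(\mf n)$ such
that $h=t-n$ is central modulo $I_f$. Then $U_f/(I_f)=W_f\otimes\CC[h]$, and the maximal
ideals of $U_f$ that contain $I_f$ are the ideals $(I_f,h-\zeta)$ with $\zeta\in\CC$.
An irreducible unitary representation of $H_f$ annihilated by $I_f$ restricts to a multiple
of $\pi_f$ on $N$. By Mackey's theory \cite{mac}, $\pi_f$ extends to $H_f$, and these
representations are the twists of one extension by the characters of $T_f$. In each of them
$h$ acts as a scalar, by Schur's lemma for closed operators. Hence:
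\begin{itemize}
\item[$(\dagger)$] the irreducible unitary representations of $H_f$ annihilated by $I_f$ have
maximal annihilators, and these form a nonempty countable set.
\end{itemize}

\medskip
\textit{The parameter.} Take $f=f_0$. Fix such a representation $\sigma_0$, and normalize $h$
so that it acts as zero in $\sigma_0$. For $\vartheta\in\RR$ put
$J^\vartheta=(I_{f_0},h-i\vartheta)$. This is the annihilator of a unitary representation
$\sigma_\vartheta$ of the universal cover $\tilde H=\RR\ltimes N$ of $H_{f_0}$, namely of
$\sigma_0$ twisted by a character of $\RR$.

An element $\gamma$ in the identity component of the stabilizer of $f_0$ in $\Gamma_\CC$
fixes $t$ and preserves $I_{f_0}$. So it sends $h$ to $h+c(\gamma)$ modulo $I_{f_0}$, where $c$
is a regular function with $c(1)=0$. For real $\gamma$, applying $(\dagger)$ to
$\sigma_0\circ\gamma$ shows that $c(\gamma)$ lies in a countable set. By continuity and
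Zariski density, $c=0$.

Hence, for $f\in\mathcal O$, the ideal $\gamma J^\vartheta$ of $U_f$ depends only on the
connected component of $\gamma$ in $\{\gamma\in\Gamma_\CC:\gamma f_0=f\}$. There are finitely
many components, and for each of them the map $\vartheta\mapsto\gamma J^\vartheta$ is
injective. By $(\dagger)$ we can fix $\vartheta$ so that none of these ideals annihilates an
irreducible unitary representation of $H_f$, when $f$ runs through representatives of the
finitely many $\Gamma$-orbits in $\mathcal O(\RR)$. The same then holds for all
$f\in\mathcal O(\RR)$.

Let $J_f$ be the intersection of the finitely many ideals $\gamma J^\vartheta$ with
$\gamma f_0=f$. A maximal ideal that contains $J_f$ is one of them. So by $(\dagger)$ and
Proposition \ref{ann}, no nonzero unitary representation of $H_f$ with real $f$ is
annihilated by $J_f$. Put
\[
P'=\bigcap_{\gamma\in\Gamma}\gamma\big(J^\vartheta U(\mf m)\big)
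=\bigcap_{f\in\mathcal O}J_fU(\mf m).
\]
The two expressions agree because $\Gamma$ is Zariski dense in $\Gamma_\CC$ and $U(\mf m)$ is
free over $U_f$.

\medskip
\textit{$P'$ is a real ideal.} Let $D$ be an open disc around the base point of the sphere
$H_{f_0}\backslash M$. The universal cover of its preimage in $M$ is isomorphic to
$\tilde H\times D$, and the left invariant vector fields of $M$ lift to it. They act on the
smooth $\sigma_\vartheta$-equivariant functions with compact support in $D$, and they are
skew for the inner product given by the invariant area form. So we have a
$\ast$-representation of $U(\mf m)$ on a pre-Hilbert space.

The proof of Proposition \ref{eval} is local, and here $\delta=0$. It shows that the kernel
consists of those $v$ with $\Ad(g)v\in J^\vartheta U(\mf m)$ for all $g$ over $D$. By
analyticity this then holds for all $g\in M$. The right ideal $J^\vartheta U(\mf m)$ is
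$\Ad N$-invariant, and $\Ad K\subseteq\Gamma$. So $P'$ is the intersection of the
$\Gamma$-translates of this kernel, which makes it a real ideal.

\medskip
\textit{$P'$ is not unitary.} Identify $U(\mf a)$ with the polynomials on $\mf a_\CC^\ast$ by
$Y\mapsto if(Y)$. Since $Y-if(Y)\in J_f$, the ideal $P'\cap U(\mf a)$ is the vanishing ideal
of $\mathcal O$. Choose a polynomial $s$ that vanishes on
$\overline{\mathcal O}\setminus\mathcal O$ but not on $\mathcal O$. Then $s\notin P'$.
We show that $s$ annihilates every irreducible unitary representation $\pi$ of $M$ with
$P'\subseteq\Ann\pi$.

The group $M$ acts on $\mf a^\ast$ through the compact group $K$. So by \cite{mac} we have
$\pi=\Ind_{K_fN}^M\sigma$ for some $f\in\mf a^\ast$, where $K_f$ is the stabilizer of $f$
and $\mf a$ acts in $\sigma$ by $if$. A polynomial in $U(\mf a)$ acts in $\pi$ by
multiplication with its values on $Kf$. Hence $f\in\overline{\mathcal O}$, and
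$d\pi(s)=0$ unless $f\in\mathcal O$.

Suppose that $f\in\mathcal O$, and let $v\in J_f$ have degree $d$. As $f'$ runs through
$\mathcal O$, the parts of degree at most $d$ of the ideals $J_{f'}$ form a homogeneous
algebraic subbundle of a trivial bundle. Extend $v$ to a local section and clear
denominators. This gives polynomials $\phi_j\in U(\mf a)$ and elements $v_j\in U(\mf m)$ with
\[
\sum_j\phi_j(f)v_j=v,\qquad
\sum_j\phi_j(f')v_j\in J_{f'}\quad\text{for all }f'\in\mathcal O .
\]
Put $\hat v=\sum_j\phi_jv_j\in U(\mf m)$. Since $\phi_j-\phi_j(f')\in J_{f'}$, we have
$\hat v\in J_{f'}U(\mf m)$ for all $f'\in\mathcal O$. Thus $\hat v\in P'\subseteq\Ann\pi$.
By Proposition \ref{eval}, $\hat v\in(\Ann\sigma)U(\mf m)$. Also
$\phi_j-\phi_j(f)\in\Ann\sigma$, so $v$ lies in $(\Ann\sigma)U(\mf m)\cap U_f=\Ann\sigma$.
Therefore $J_f$ annihilates the restriction of $\sigma$ to $H_f$, contrary to the choice
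of $\vartheta$.
\end{proof}

\begin{proof}[Proof of the theorem from the introduction]
$(2)\Rightarrow(1)\colon$ This is Theorem \ref{null}.

$(1)\Rightarrow(2)\colon$ Property (1) passes to quotients. By Theorem \ref{semisimple},
every simple summand of $\mf s$ is $\mf{sl}_2(\RR)$ or $\mf{su}(2)$, and the latter occurs at
most once. Theorem \ref{helicity} gives the condition on the radical.
\end{proof}

\begin{rem}
Allowing arbitrary $\ast$-representations on pre-Hilbert spaces does not restore the
Nullstellensatz in general. Let $A$ be the ring from the example in Section \ref{defsec},
and adjoin $z=(1+\Omega_1)^{-1}$. By Proposition \ref{frac} we get a real quotient of
$U(\mf{su}(2)\oplus\mf{su}(2)\oplus\RR)$. Suppose that it has a nonzero $\ast$-representation.
The identity $z-z^2=z\Omega_1z$ shows that $z$ and all $zX$ with
$X\in\mf{su}(2)\oplus\mf{su}(2)$ are bounded. The $C^\ast$-algebra that they generate has an
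irreducible representation in which $z$ is a nonzero scalar. Dividing by this scalar, we get
a representation of $\mf{su}(2)\oplus\mf{su}(2)$ by bounded skew operators with
$\Omega_1-\Omega_2=\frac12$. This is impossible.
\end{rem}

We do not know exactly which Lie algebras have the weaker property that every real quotient
of $U(\g)$ admits a faithful $\ast$-representation, integrable or not. By Theorem \ref{null},
condition (C) is sufficient.

\end{document}
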